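\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumerate}
\usepackage[osf]{mathpazo}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\Fm}{\boldsymbol{Fm}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lb}{\boldsymbol{\varOmega}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\ThL}{\mathcal{T}\!h\,\LL}
\newcommand{\FiLA}{\mathcal{F}i_{\LL}\A}
\newcommand{\ModL}{\mathsf{Mod}^{*}\LL}
\newcommand{\benroman}{\begin{enumerate}[\normalfont (i)]}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}%
  \footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

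\begin{document}
\title{Truth predicates and finite assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In abstract algebraic logic, definability properties of the truth sets of
reduced matrices are measured by the Leibniz operator. Moraschini proved that
the non-empty truth sets of a logic are definable by equations with universally
quantified parameters exactly when this operator is completely order-reflecting
on non-empty theories. We derive this theorem directly from one elementary
observation about finite assignments of variables. Iterating the observation, we
also obtain his theorem that, in countable languages, injectivity and
order-reflection of the Leibniz operator transfer from theories to arbitrary
filters. Lastly, we give a simpler counterexample to this transfer for
uncountable languages. It is finitary, has a single binary connective, and
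exists in every uncountable cardinality.
\end{abstract}

\maketitle

\section{Introduction}
\blfootnote{\textit{Keywords}: Abstract algebraic logic, Leibniz operator, truth
predicate, equational definability, implicit definability, transfer theorem.}
\blfootnote{2020 \textit{Mathematics Subject Classification}: 03G27, 03B22.}

A recurrent theme of abstract algebraic logic \cite{Cz01,Font16} is that the
formulas of a propositional logic $\LL$ carry enough information to decide how
all of its models behave. The models in question form the class $\ModL$ of
reduced matrices $\langle \A,F\rangle$, and the information is read off the
\textit{Leibniz operator}, which assigns to a set $F\subseteq A$ the largest
congruence of $\A$ compatible with it. Here we are concerned with the extent to
which the algebra $\A$ determines the \textit{truth set} $F$.

Raftery \cite[Theorem 28]{Ra06} showed that the truth sets of $\ModL$ are
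definable by equations in one variable if and only if the Leibniz operator is
completely order-reflecting on the theories of $\LL$. Moraschini
\cite[Theorem 3.9]{Mo18} found the corresponding theorem for equations with
universally quantified parameters, in which the empty truth set and the empty
theory are left aside. The resulting class includes logics without theorems, such
as the conjunction fragment of classical logic, and is studied further in
\cite{JM}. The proof in \cite{Mo18} has two stages. First the equations are shown
to work in Lindenbaum--Tarski models, by means of a lemma of Czelakowski
\cite[Proposition 1.5(8)]{Cz03} on substitutions and Suszko congruences. Then
they are carried over to all reduced models by an argument with countably
generated subalgebras \cite[Lemma 3.7]{Mo18}.

Our main purpose is to give a direct proof of Moraschini's theorem (Theorem
\ref{Thm:Main}). It works in an arbitrary model from the outset, and needs
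neither Czelakowski's lemma, nor Lindenbaum--Tarski models, nor subalgebras. All
of these are replaced by the remark that, when a filter distinguishes two
elements, finitely many unused variables are enough to record this in a theory
(Lemma \ref{Lem:Fresh}). Raftery's theorem is not used, and comes out as a
by-product (Corollary \ref{Cor:Raftery}).

The other main result of \cite{Mo18} answers the question \cite[Problem 1]{Ra06}
of whether a Leibniz operator that is injective on theories must be injective on
the filters of every algebra. For protoalgebraic logics this had been established
by Czelakowski and Jansana \cite{CJ00}. Moraschini proved that the answer is
positive in countable languages and negative in general, and that the same is
true of order-reflection. We shorten both halves of his solution. The positive
half follows by applying Lemma \ref{Lem:Fresh} countably many times (Theorem
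\ref{Thm:Transfer}). For the negative half, his logic with continuum many binary
connectives is replaced by a finitary logic with only one. Its language can be of
any uncountable size, so the transfer fails already at $\aleph_1$ (Theorem
\ref{Thm:Failure}).

Several ideas are inherited. The defining equations in Theorem \ref{Thm:Main} are
those of \cite{Mo18}, which in turn come from \cite{Ra06}. The device of giving
the parameters a designated value is also taken from \cite{Mo18}, where it is
applied to substitutions. Naming parameters by fresh variables is a standard
technique, which occurs for instance in the proof of \cite[Lemma 3.8]{Mo18}, and
the construction in Lemma \ref{Lem:Generic} follows the pattern of Rasiowa and
Sikorski \cite{RS50}. The counterexample keeps Moraschini's idea that countably
many variables cannot tell uncountably many constants apart, as well as his use
of an auxiliary unary connective.

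\section{Matrices and assignments}

We follow the notation of \cite{Font16,Mo18}. The algebra $\Fm$ of formulas is
built from a fixed algebraic language and a \textit{countably infinite} set of
variables. A \textit{logic} $\LL$ is a substitution-invariant consequence relation
$\vdash_{\LL}$ on $Fm$, not necessarily finitary. A subset $F$ of an algebra $\A$
is a \textit{filter} of $\LL$ if $\Gamma\vdash_{\LL}\varphi$ and
$h[\Gamma]\subseteq F$ imply $h(\varphi)\in F$, for all homomorphisms
$h\colon\Fm\to\A$. The filters on $\A$ form the set $\FiLA$. Those on $\Fm$ are
the \textit{theories}, and form the set $\ThL$. It is immediate that $h^{-1}[F]$
is a theory whenever $F\in\FiLA$ and $h\colon\Fm\to\A$ is a homomorphism.

A congruence of $\A$ is \textit{compatible} with $F\subseteq A$ if $F$ is a union
of its blocks. The largest such congruence is the \textit{Leibniz congruence}
$\Lb^{\A}F$; the superscript is dropped when $\A=\Fm$. Recall that a
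\textit{unary polynomial} of $\A$ is a map of the form
$a\mapsto\delta^{\A}(a,\vec e\,)$, where $\delta(z,\vec u)$ is a formula and
$\vec e$ is a finite tuple in $A$. The following description is classical.

\begin{Lemma}\label{Lem:Poly}
$\langle a,b\rangle\in\Lb^{\A}F$ if and only if
$p(a)\in F\Leftrightarrow p(b)\in F$ for all unary polynomials $p$ of $\A$.
\end{Lemma}
\begin{proof}
The second condition defines an equivalence relation that is preserved by unary
polynomials, hence a congruence. Taking $p$ to be the identity shows that it is
compatible with $F$. It contains every congruence compatible with $F$, because
congruences are preserved by polynomials.
\end{proof}

For a homomorphism $h\colon\Fm\to\A$, the congruence $h^{-1}\Lb^{\A}F$ of $\Fm$
is compatible with $h^{-1}[F]$. Therefore
\begin{equation}\label{Eq:Inverse}
h^{-1}\Lb^{\A}F\subseteq\Lb h^{-1}[F].
\end{equation}
This inclusion may be proper, since the parameters needed to distinguish two
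elements may lie outside the range of $h$. For any single pair of formulas,
however, the defect is easily repaired. By an \textit{assignment} in $\A$ we mean
a map $s$ from a \textit{finite} set of variables into $A$. If $s$ is defined on
the variables of $\alpha$, we write $s(\alpha)$ for the value of $\alpha$ under
$s$. Every assignment extends to a homomorphism $\Fm\to\A$.

\begin{Lemma}\label{Lem:Fresh}
Let $F\subseteq A$, and let $s$ be an assignment defined on the variables of
$\alpha$ and $\beta$. If $\langle s(\alpha),s(\beta)\rangle\notin\Lb^{\A}F$, then
$s$ extends to an assignment $t$ such that
$\langle\alpha,\beta\rangle\notin\Lb h^{-1}[F]$ for every homomorphism $h$
extending $t$.
\end{Lemma}
\begin{proof}
Lemma \ref{Lem:Poly} gives $\delta(z,\vec u)$ and $\vec e$ such that exactly one
of $\delta^{\A}(s(\alpha),\vec e\,)$ and $\delta^{\A}(s(\beta),\vec e\,)$ is in
$F$. Rename the variables $\vec u$ so that they avoid the domain of $s$, and let
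$t$ extend $s$ by $\vec u\mapsto\vec e$. If $h$ extends $t$, exactly one of
$\delta(\alpha,\vec u)$ and $\delta(\beta,\vec u)$ is in $h^{-1}[F]$.
\end{proof}

The class $\ModL$ of \textit{reduced models} consists of the pairs
$\langle\A,F\rangle$ such that $F\in\FiLA$ and $\Lb^{\A}F$ is the identity. For
each $F\in\FiLA$, the \textit{reduction}
$\langle\A/\Lb^{\A}F,\,F/\Lb^{\A}F\rangle$ belongs to $\ModL$.

\section{Equations with parameters}

Fix a variable $x$, and identify equations with pairs of formulas. In a set of
equations $\btau\subseteq Fm\times Fm$, the variables other than $x$ are regarded
as universally quantified parameters.

\begin{Definition}
The set $\btau$ \textit{defines truth} in $\langle\A,F\rangle$ if $F$ consists of
those $a\in A$ such that $h(\alpha)=h(\beta)$ for all
$\langle\alpha,\beta\rangle\in\btau$ and all homomorphisms $h\colon\Fm\to\A$ with
$h(x)=a$. The truth sets of $\LL$ are \textit{parametrically equationally
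definable} if a single $\btau$ defines truth in all members of $\ModL$, and
\textit{equationally definable} if, in addition, $\btau$ can be chosen without
parameters.
\end{Definition}

\begin{Definition}
$\Lb^{\A}$ is \textit{completely order-reflecting} on $\FiLA$ if, for all
$\mathcal{X}\cup\{G\}\subseteq\FiLA$,
\[
\bigcap_{F\in\mathcal{X}}\Lb^{\A}F\subseteq\Lb^{\A}G
\quad\text{implies}\quad \bigcap\mathcal{X}\subseteq G .
\]
It is \textit{order-reflecting} if this holds whenever $\mathcal{X}$ is a
singleton.
\end{Definition}

As in \cite{Mo18}, the word \textit{almost} restricts a condition to non-empty
filters, and to reduced models whose truth set is non-empty.

Homomorphisms from $\Fm$ into a quotient of $\A$ lift to $\A$, and $\Lb^{\A}F$ is
compatible with $F$. So $\btau$ defines truth in the reduction of
$\langle\A,F\rangle$ precisely when, for each $a\in A$,
\begin{equation}\label{Eq:Def}
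a\in F\iff\btau\subseteq h^{-1}\Lb^{\A}F
\text{ for all }h\colon\Fm\to\A\text{ with }h(x)=a.
\end{equation}
In other words, $\btau$ (almost) defines truth in $\ModL$ if and only if
\eqref{Eq:Def} holds for all (non-empty) filters $F$ on all algebras.

\begin{Theorem}[Moraschini]\label{Thm:Main}
For every logic $\LL$, the following are equivalent:
\benroman
\item The truth sets of $\LL$ are almost parametrically equationally definable.
\item $\Lb^{\A}$ is almost completely order-reflecting on $\FiLA$, for each
algebra $\A$.
\item $\Lb$ is almost completely order-reflecting on $\ThL$.
\end{enumerate}
When they hold, truth is almost defined in $\ModL$ by the Suszko congruence of
the theory generated by $x$, that is, by
\begin{equation}\label{Eq:Tau}
\btau\coloneqq\bigcap\{\Lb\Gamma : x\in\Gamma\in\ThL\}.
\end{equation}
\end{Theorem}
\begin{proof}
(i)$\Rightarrow$(ii): Let $\mathcal{X}\cup\{G\}$ be a family of non-empty filters
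with $\bigcap_{F\in\mathcal{X}}\Lb^{\A}F\subseteq\Lb^{\A}G$. If
$a\in\bigcap\mathcal{X}$, the right-hand side of \eqref{Eq:Def} holds for each
$F\in\mathcal{X}$, hence also for $G$. Thus $a\in G$.

(ii)$\Rightarrow$(iii): Take $\A=\Fm$.

(iii)$\Rightarrow$(i): We check \eqref{Eq:Def} for the set $\btau$ in
\eqref{Eq:Tau} and a non-empty $F\in\FiLA$.

Let $h(x)=a\in F$ and $\langle\alpha,\beta\rangle\in\btau$, and suppose that
$\langle h(\alpha),h(\beta)\rangle\notin\Lb^{\A}F$. Applying Lemma
\ref{Lem:Fresh} to the restriction of $h$ to $x$ and the variables of $\alpha$
and $\beta$, we get a homomorphism $g$ with $g(x)=a$ and
$\langle\alpha,\beta\rangle\notin\Lb g^{-1}[F]$. As $g^{-1}[F]$ is a theory
containing $x$, this contradicts \eqref{Eq:Tau}.

Conversely, let $a$ satisfy the right-hand side of \eqref{Eq:Def}. Choose $h$
sending $x$ to $a$ and some other variable into $F$, so that the theory
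$h^{-1}[F]$ is non-empty. By \eqref{Eq:Inverse},
\begin{equation}\label{Eq:Last}
\bigcap\{\Lb\Gamma : x\in\Gamma\in\ThL\}=\btau
\subseteq h^{-1}\Lb^{\A}F\subseteq\Lb h^{-1}[F].
\end{equation}
Now (iii) gives $x\in h^{-1}[F]$, that is, $a\in F$.
\end{proof}

The same argument yields Raftery's theorem, together with the fact
\cite[Corollary 3.10]{Mo18} that parameters are dispensable once the empty filter
is taken into account.

\begin{Corollary}[Raftery, Moraschini]\label{Cor:Raftery}
For every logic $\LL$, the following are equivalent:
\benroman
\item The truth sets of $\LL$ are equationally definable.
\item The truth sets of $\LL$ are parametrically equationally definable.
\item $\Lb^{\A}$ is completely order-reflecting on $\FiLA$, for each algebra $\A$.
\item $\Lb$ is completely order-reflecting on $\ThL$.
\end{enumerate}
\end{Corollary}
\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are trivial, and
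(ii)$\Rightarrow$(iii) is proved as above, with empty filters allowed. Assume
(iv). Since $\Lb\emptyset=\Lb Fm$, the empty set is not a theory. Given
$F\in\FiLA$ and $a\in A$, let $h$ send every variable to $a$; the theory
$h^{-1}[F]$, and hence $F$, is then automatically non-empty. Let $\btau$ be as in
\eqref{Eq:Tau}. If $a\in F$, then $\btau\subseteq h^{-1}\Lb^{\A}F$ by Theorem
\ref{Thm:Main}, and the converse follows from \eqref{Eq:Last} and (iv). So the
equations obtained from $\btau$ by replacing all variables with $x$ define truth
in $\ModL$.
\end{proof}

\section{Transfer in countable languages}

Two weaker conditions on the Leibniz operator are injectivity and
order-reflection. When required on all algebras, they express respectively that
truth is \textit{implicitly definable} and that it is \textit{small} in $\ModL$
\cite[Lemma 5.2 and Theorem 7.3]{Mo18}. To pass from theories to filters, it is
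enough to find homomorphisms for which \eqref{Eq:Inverse} is an equality. The
next lemma supplies them, and takes the place of the L\"owenheim--Skolem argument
of \cite[Lemma 5.5]{Mo18}.

\begin{Lemma}\label{Lem:Generic}
Let the language be countable and $F,G\subseteq A$. Every assignment $s$ in $\A$
extends to a homomorphism $h\colon\Fm\to\A$ such that
\[
\Lb h^{-1}[F]=h^{-1}\Lb^{\A}F\quad\text{and}\quad
\Lb h^{-1}[G]=h^{-1}\Lb^{\A}G.
\]
\end{Lemma}
\begin{proof}
List the countably many triples
$\langle\alpha,\beta,H\rangle\in Fm\times Fm\times\{F,G\}$ and, starting from $s$,
build an increasing sequence of assignments. At the step for
$\langle\alpha,\beta,H\rangle$, extend the current assignment arbitrarily to the
variables of $\alpha$ and $\beta$. If their values are not related by
$\Lb^{\A}H$, extend it further by Lemma \ref{Lem:Fresh}. Any homomorphism $h$
extending all these assignments satisfies
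$\Lb h^{-1}[H]\subseteq h^{-1}\Lb^{\A}H$ for $H\in\{F,G\}$. The opposite inclusion
is \eqref{Eq:Inverse}.
\end{proof}

We can now prove Theorems 5.6 and 7.4 of \cite{Mo18} at once.

\begin{Theorem}[Moraschini]\label{Thm:Transfer}
Let $\LL$ be a logic in a countable language. If $\Lb$ is (almost) injective on
$\ThL$, then so is $\Lb^{\A}$ on $\FiLA$, for each algebra $\A$. The same holds
for (almost) order-reflection.
\end{Theorem}
\begin{proof}
Let $F,G\in\FiLA$ satisfy $\Lb^{\A}F\subseteq\Lb^{\A}G$, with equality in the case
of injectivity, and let $a\in F$. By Lemma \ref{Lem:Generic}, choose $h$ sending
$x$ to $a$ and, if $G\neq\emptyset$, some other variable into $G$, such that the
theories $\Gamma\coloneqq h^{-1}[F]$ and $\Delta\coloneqq h^{-1}[G]$ satisfy
\[
\Lb\Gamma=h^{-1}\Lb^{\A}F\subseteq h^{-1}\Lb^{\A}G=\Lb\Delta,
\]
again with equality in the case of injectivity. Both theories are non-empty if
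$G$ is. So each version of the hypothesis gives $x\in\Gamma\subseteq\Delta$, that
is, $a\in G$. Hence $F\subseteq G$, and in the case of injectivity $F=G$ by
symmetry.
\end{proof}

\section{Failure of transfer in uncountable languages}

It remains to see that countability cannot be dropped from Theorem
\ref{Thm:Transfer}. Let $I$ be any uncountable set, and take the language with
constants $c_i$ for $i\in I$, a unary connective $\square$ and a binary connective
$*$. Call a formula \textit{compound} if it is neither a variable nor a constant,
and \textit{deep} if one of its immediate subformulas is compound. Let $\LL$ be
the finitary logic axiomatized by the following rules, where $i\neq j$ range over
$I$, $\delta$ over deep formulas, and $\varphi$ over all formulas:
\begin{gather*}
\emptyset\vdash c_i\qquad\emptyset\vdash\square c_i \tag{R1}\\
x*y\vdash x\qquad x*y\vdash y \tag{R2}\\
\delta\vdash\varphi \tag{R3}\\
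c_i*x\vdash y\qquad x*c_i,\;x*c_j\vdash y. \tag{R4}
\end{gather*}

\begin{Fact}\label{Fact:Model}
There is an algebra $\A$ such that $\Lb^{\A}$ is not injective on $\FiLA$.
\end{Fact}
\begin{proof}
Let $A$ consist of pairwise distinct elements $0$, $1$, $d$, and $c_i$, $w_i$ for
$i\in I$. Each constant denotes itself, and
\[
\square a\coloneqq\begin{cases}0&\text{if }a\in\{0,1\}\\
1&\text{otherwise}\end{cases}
\qquad
a*b\coloneqq\begin{cases}
1&\text{if }\langle a,b\rangle=\langle w_i,c_i\rangle\text{ for some }i\\
0&\text{otherwise.}\end{cases}
\]
Put $F\coloneqq A\smallsetminus\{0\}$ and $G\coloneqq A\smallsetminus\{0,d\}$.
Both sets are closed under (R1) and (R2), as they contain $1$ and all $c_i$ and
$w_i$. Compound formulas take values in $\{0,1\}$, so deep formulas always take
the value $0$. Likewise, in each instance of (R4) some premise has value $0$.
Thus $F$ and $G$ are filters.

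Both contain $1$ and omit $0$. Hence, with respect to either of them, the
polynomial $z*c_i$ distinguishes $w_i$ from all other elements, $w_i*z$ does the
same for $c_i$, the identity distinguishes $0$ from $1$, and $\square z$
distinguishes $d$ from $0$ and $1$. By Lemma \ref{Lem:Poly}, $\Lb^{\A}F$ and
$\Lb^{\A}G$ are both the identity, although $F\neq G$.
\end{proof}

Now let $\Gamma\neq Fm$ be a theory. Say that $\varphi$ is \textit{isolated} if
there is no $\chi$ such that $\varphi*\chi\in\Gamma$ or $\chi*\varphi\in\Gamma$.
By (R3), $\Gamma$ contains no deep formula, so every compound formula is isolated.

\begin{Fact}\label{Fact:Isolated}
Each isolated $\varphi\in\Gamma$ is related by $\Lb\Gamma$ to a theorem of $\LL$.
\end{Fact}
\begin{proof}
By (R3) and (R4), if $c_i$ is not isolated, then $v*c_i\in\Gamma$ for some
\textit{variable} $v$, and each $v$ serves for at most one $i$. As $I$ is
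uncountable, some constant $c$ is isolated. Then $c$ and $\square c$ are isolated
theorems, with $\square c\in\Gamma$ and $\square\square c\notin\Gamma$. So one of
these two theorems, call it $\psi$, satisfies
\[
\square\varphi\in\Gamma\iff\square\psi\in\Gamma.
\]
We apply Lemma \ref{Lem:Poly} to $\langle\varphi,\psi\rangle$. Let $p$ be a unary
polynomial of $\Fm$, given by a formula $\delta(z,\vec u)$ in which we may assume
that $z$ occurs. If $\delta$ is $z$ or $\square z$, then
$p(\varphi)\in\Gamma\Leftrightarrow p(\psi)\in\Gamma$ by the above. Otherwise
$\delta$ is deep, or has the form $z*\chi$ or $\chi*z$. Then neither $p(\varphi)$
nor $p(\psi)$ is in $\Gamma$, since $\Gamma$ contains no deep formula and
$\varphi$ and $\psi$ are isolated. Hence
$\langle\varphi,\psi\rangle\in\Lb\Gamma$.
\end{proof}

\begin{Fact}\label{Fact:Reflecting}
$\Lb$ is order-reflecting on $\ThL$.
\end{Fact}
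\begin{proof}
Let $\Gamma$ and $\Delta$ be theories with $\Lb\Gamma\subseteq\Lb\Delta$. If
$\Gamma=Fm$, then $\Lb\Delta$ is the total relation, and $\Delta=Fm$ because
$\Delta$ is non-empty. Let then $\Gamma\neq Fm$. Since $\Delta$ contains all
theorems and $\Lb\Gamma$ is compatible with it, Fact \ref{Fact:Isolated} shows
that every isolated member of $\Gamma$ is in $\Delta$. If $\varphi\in\Gamma$ is
not isolated, some formula $\varphi*\chi$ or $\chi*\varphi$ lies in $\Gamma$. This
formula is compound, hence isolated, hence in $\Delta$. So $\varphi\in\Delta$ by
(R2).
\end{proof}

Order-reflection implies injectivity, and $\LL$ has no empty filter. Therefore
Facts \ref{Fact:Model} and \ref{Fact:Reflecting} refute every version of the
transfer, and give the following sharper form of \cite[Theorem 6.7]{Mo18}.

\begin{Theorem}\label{Thm:Failure}
For every uncountable cardinal $\kappa$ there is a finitary logic with theorems,
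in a language of size $\kappa$, whose Leibniz operator is order-reflecting on
theories but is not injective on the filters of some algebra.
\end{Theorem}

\end{document}
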